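\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of Guo-Wang's conjecture]{A short proof of Guo-Wang's conjecture by adding a constant to the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Guo-Wang, Gu-Li [{\em Math. Ann.}, {\bf 391} (2025)] classified the positive harmonic functions in $B^n$, $n\geq3$, with $u_\nu+\lambda u=u^q$ on $S^{n-1}$, where $1<q\leq\frac{n}{n-2}$ and $0<\lambda\leq\frac1{q-1}$. We observe that, after an explicit constant is added to $u$, the classical method of moving spheres applies in this whole range. This gives a short proof of their theorem, critical case included, without Obata or Pohozaev identities.
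\end{abstract}

\maketitle

\section{Introduction}
Sharp Sobolev trace inequalities are closely tied to uniqueness theorems for nonlinear boundary value problems. Let $B^n\subset\bR^n$ be the open unit ball, $n\geq 3$, and let $\nu$ be the outer unit normal of $S^{n-1}$. Beckner \cite{Bec93} showed that, for $1<q\leq\frac n{n-2}$,
\begin{align}\label{Beckner}
|S^{n-1}|^{\frac{q-1}{q+1}}\bigg(\int_{S^{n-1}}|u|^{q+1}\bigg)^{\frac{2}{q+1}}\leq (q-1)\int_{B^n}|\nabla u|^2+\int_{S^{n-1}}u^2,\quad \forall u\in C^{\infty}(\bar B^n).
\end{align}
Up to a constant factor, a positive extremal solves
\begin{align}\label{main eq}
\left\{\begin{array}{ll}
\Delta u=0 &\text{in } B^n,\\
u_{\nu}+\lambda u=u^q&\text{on } S^{n-1},
\end{array}\right.
\end{align}
with $\lambda=\frac1{q-1}$. Escobar \cite{Esc88,Esc90} obtained the endpoint case of \eqref{Beckner} by finding all positive solutions for $q=\frac n{n-2}$, $\lambda=\frac{n-2}2$. For smaller exponents, Guo-Wang predicted the following.

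\begin{conj}[\cite{GW20}]
For $1<q<\frac n{n-2}$ and $0<\lambda\leq\frac1{q-1}$, problem \eqref{main eq} has no nonconstant positive solution in $C^\infty(\bar B^n)$.
\end{conj}

They settled the range $\lambda\leq\frac{n-2}2$ by moving planes and a Kazdan-Warner identity. Guo-Hang-Wang \cite{GHW21} proved the two-dimensional analogue, and further partial results are in \cite{GHW21,LO23,Ou24}. The full answer is due to Gu-Li \cite{GL25}, who combined a Pohozaev identity with weighted Obata type identities. Cai \cite{Cai25} later streamlined their computation by means of a $P$-function. The purpose of this paper is to prove the theorem of Gu-Li in a different and simpler way.

\begin{thm}[\cite{GL25}]\label{main thm}
Let $n\geq3$, $1<q\leq\frac n{n-2}$, $0<\lambda\leq\frac1{q-1}$, and let $u\in C^\infty(\bar B^n)$ be a positive solution of \eqref{main eq}. If $(q,\lambda)\neq(\frac n{n-2},\frac{n-2}2)$, then $u\equiv\lambda^{\frac1{q-1}}$. If $(q,\lambda)=(\frac n{n-2},\frac{n-2}2)$, then there is $\xi\in B^n$ such that
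\begin{align}\label{bubble}
u(x)=\bigg(\frac{n-2}{2}\frac{1-|\xi|^2}{1+|\xi|^2|x|^2-2\la \xi,x\ra}\bigg)^{\frac{n-2}{2}}.
\end{align}
\end{thm}

\begin{cor}
Guo-Wang's conjecture is true in every dimension $n\geq3$.
\end{cor}

The method of moving spheres, see Li-Zhu \cite{LZ95}, applies to a boundary condition of the form $w_\nu+\frac{n-2}2w=K(w)w^{\frac n{n-2}}$ when $K$ is nonincreasing. Hypotheses of this kind are well known; see Li-Zhang \cite{LZ03} and, on the sphere, Brezis-Li \cite{BL06}. For $w=u$, the function $K$ is nonincreasing only when $\lambda\leq\frac{n-2}2$, the range of \cite{GW20}. Our observation is that for
\[
w=u+\Big(\frac{n}{(n-2)q}-1\Big)\lambda^{\frac1{q-1}}
\]
it is nonincreasing in the entire range of Theorem \ref{main thm}. This shift, which we have not seen in earlier work, is the only new ingredient.

The rest is classical, and we prove it in full. We move the spheres by the small measure principle of Berestycki-Nirenberg \cite{BN91}, in an integral form like that of Terracini \cite{Ter95}. In the critical case we first normalize a center of mass, an idea going back to Hersch \cite{Her70}. Apart from elementary properties of harmonic functions and Hopf's lemma, we quote only the Sobolev trace inequality with an unspecified constant $C=C(n)$:
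\begin{align}\label{trace}
\bigg(\int_{S^{n-1}}|\varphi|^{\frac{2(n-1)}{n-2}}\bigg)^{\frac{n-2}{n-1}}\leq C\bigg(\int_{B^n}|\nabla\varphi|^2+\frac{n-2}2\int_{S^{n-1}}\varphi^2\bigg),\quad\forall\varphi\in H^1(B^n).
\end{align}

Sect.~\ref{sec:2} introduces the shift as a parameter and determines its value. Sect.~\ref{sec:3} contains the moving sphere argument. In Sect.~\ref{sec:4}, we deduce Theorem \ref{main thm} and recover \eqref{Beckner}.

\section{A shifted equation}\label{sec:2}
In this section, $u,q,\lambda$ are as in Theorem \ref{main thm}. We compute the equation of $u+\kappa$ and then choose the constant $\kappa$.

\subsection{Preliminary}
Throughout the paper,
\[
m:=\frac{n-2}2,\qquad p:=\frac n{n-2},\qquad\text{so that}\quad mp=m+1.
\]
For $\kappa\geq0$, the function $w=u+\kappa$ takes values in $(\kappa,\infty)$ and satisfies
\begin{align}\label{w eq}
\left\{\begin{array}{ll}
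\Delta w=0 &\text{in } B^n,\\
w_{\nu}+mw=K(w)w^p&\text{on } S^{n-1},
\end{array}\right.
\end{align}
where, writing $s=t-\kappa$,
\begin{align}\label{def K}
K(t):=t^{-p}(s^q-\lambda s+mt),\qquad t>\kappa.
\end{align}
Differentiating and using $mp=m+1$, we find
\begin{align}\label{K'}
\begin{aligned}
t^{p+1}K'(t)&=t(qs^{q-1}-\lambda-1)-ps(s^{q-1}-\lambda)\\
&=(qt-ps)(s^{q-1}-\lambda)-\big(1-\lambda(q-1)\big)t.
\end{aligned}
\end{align}

\subsection{Choice of parameter $\kappa$}
The last term in \eqref{K'} has the desired sign because $\lambda\leq\frac1{q-1}$. In the first term, the factor $s^{q-1}-\lambda$ changes sign at $s=c:=\lambda^{\frac1{q-1}}$. We make the other factor, $qt-ps=q\kappa-(p-q)s$, vanish at the same point.

\begin{prop}\label{shift}
Let $\kappa=\frac{p-q}{q}c\geq 0$. If $(q,\lambda)\neq(p,m)$, then $K$ is strictly decreasing on $(\kappa,\infty)$. If $(q,\lambda)=(p,m)$, then $\kappa=0$ and $K\equiv1$.
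\end{prop}
\begin{proof}
With this choice, \eqref{K'} reads
\begin{align}\label{key}
t^{p+1}K'(t)=-(p-q)(s-c)(s^{q-1}-c^{q-1})-\big(1-\lambda(q-1)\big)t.
\end{align}
Both terms are nonpositive. If $q<p$, the first is negative for $s\neq c$. If $q=p$ and $\lambda<\frac1{p-1}=m$, the second is negative. The last assertion is immediate from \eqref{def K}.
\end{proof}

\begin{rmk}
For $n=3$, $q=2$, $\lambda=1$, the choice $\kappa=0$ gives $t^4K'(t)=t(1-t)$, which changes sign. Our choice $\kappa=\frac12$ gives $t^4K'(t)=-(t-\frac32)^2$.
\end{rmk}

\section{On the method of moving spheres}\label{sec:3}
\subsection{Kelvin transforms}
For $a\in\bR^n$ with $|a|>1$ and $w\in C^\infty(\bar B^n)$, set
\[
J_a(x):=\frac{|a|^2-1}{|x-a|^2},\qquad \sigma_a(x):=a+J_a(x)(x-a),\qquad w_a:=J_a^m\,(w\circ\sigma_a).
\]
The map $\sigma_a$ is the inversion in the sphere $\{J_a=1\}$. It is a conformal involution with stretching factor $J_a$, and $J_a\circ\sigma_a=1/J_a$. It preserves $B^n$ and $S^{n-1}$, since $1-|\sigma_a(x)|^2=J_a(x)(1-|x|^2)$. The function $w_a\in C^\infty(\bar B^n)$ is the Kelvin transform of $w$. Thus $(w_a)_a=w$, and $w_a$ is harmonic if $w$ is.

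On $S^{n-1}$, conformality gives $(w\circ\sigma_a)_\nu=J_a\,(w_\nu\circ\sigma_a)$, and the equality $2\la x,x-a\ra=|x-a|^2-(|a|^2-1)$ gives $(J_a)_\nu=J_a(J_a-1)$. Hence
\[
(w_a)_\nu+mw_a=J_a^{m+1}\,(w_\nu+mw)\circ\sigma_a.
\]
Since $m+1=mp$, every positive solution $w$ of \eqref{w eq} therefore satisfies
\begin{align}\label{wa eq}
(w_a)_\nu+mw_a=K(w\circ\sigma_a)\,w_a^p\qquad\text{on }S^{n-1}.
\end{align}

\subsection{Comparison of $w$ and $w_a$}
\begin{prop}\label{spheres}
Let $\kappa\geq0$, let $K\in C^1(\kappa,\infty)$ be nonincreasing, and let $w\in C^\infty(\bar B^n)$ solve \eqref{w eq} with $w>\kappa$. If $w_a\not\equiv w$ for every $|a|>1$, then $w$ is constant.
\end{prop}
\begin{proof}
Define
\begin{gather*}
D_a:=\{x\in\bar B^n: J_a(x)>1\},\qquad \Gamma_a:=D_a\cap S^{n-1}=\{x\in S^{n-1}:\la a,x\ra>1\},\\
E_a:=\{x\in\Gamma_a: w(x)>w_a(x)\},\qquad A:=\{a: |a|>1,\ w\leq w_a\text{ in }D_a\}.
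\end{gather*}
Write $z=w-w_a$ and $g(t)=K(t)t^p$. On $\Gamma_a$ we have $w_a>w\circ\sigma_a\geq\min w>\kappa$, so $K(w\circ\sigma_a)\geq K(w_a)$. By \eqref{w eq} and \eqref{wa eq},
\begin{align}\label{z ineq}
z_\nu+mz\leq g(w)-g(w_a)\qquad\text{on }\Gamma_a.
\end{align}

\smallskip
\noindent{\it Step 1. There is $\delta>0$, independent of $a$, such that $|E_a|<\delta$ implies $a\in A$.}
Let $L$ be a Lipschitz constant of $g$ on $[\min w,\max w]$. On $E_a$, both $w$ and $w_a$ lie in this interval, so $z_\nu+mz\leq Lz$ there. Put $\varphi=\max\{z,0\}$ in $D_a$ and $\varphi=0$ in $\bar B^n\setminus D_a$. This function is Lipschitz, because $z=0$ where $J_a=1$. Testing $\Delta z=0$ with $\varphi$, and then using H\"older's inequality and \eqref{trace}, we get
\begin{align*}
\int_{B^n}|\nabla\varphi|^2+m\int_{S^{n-1}}\varphi^2&=\int_{E_a}(z_\nu+mz)\varphi\leq L\int_{E_a}\varphi^2\\
&\leq CL|E_a|^{\frac1{n-1}}\bigg(\int_{B^n}|\nabla\varphi|^2+m\int_{S^{n-1}}\varphi^2\bigg).
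\end{align*}
If $CL|E_a|^{\frac1{n-1}}<1$, then $\varphi\equiv0$, that is, $a\in A$.

\smallskip
\noindent{\it Step 2. If $a\in A$, then $w<w_a$ on $\Gamma_a$.}
The harmonic function $z$ is nonpositive in the nonempty convex open set $D_a\cap B^n$. By hypothesis and analyticity it does not vanish identically there, so it is negative there by the strong maximum principle. At a zero of $z$ on $\Gamma_a$, Hopf's lemma would give $z_\nu>0$, while \eqref{z ineq} would give $z_\nu\leq0$.

\smallskip
\noindent{\it Step 3. $A=\{|a|>1\}$.}
By continuity, $A$ is closed in the connected set $\{|a|>1\}$. It is nonempty by Step 1, since $|\Gamma_a|\to0$ as $|a|\to1$. To see that it is open, let $a_k\to a\in A$ and $x\in S^{n-1}$. If $\la a,x\ra<1$, then $x\notin\Gamma_{a_k}$ for large $k$. If $\la a,x\ra>1$, then $w(x)<w_{a_k}(x)$ for large $k$, by Step 2. So the indicator functions of $E_{a_k}$ tend to $0$ almost everywhere, and $|E_{a_k}|\to0$ by dominated convergence. By Step 1, $a_k\in A$ for large $k$.

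\smallskip
\noindent{\it Step 4. $w$ is constant.}
Given distinct $x,y\in S^{n-1}$ and $t>0$, take $a=x+t(x-y)$. Then $|a|^2-1=t(1+t)|x-y|^2>0$, so $J_a(x)=1+\frac1t$ and $\sigma_a(x)=y$. Step 3 yields
\[
w(x)\leq\Big(1+\frac1t\Big)^m w(y).
\]
Letting $t\to\infty$ and exchanging $x$ and $y$, we see that $w$ is constant on $S^{n-1}$. Being harmonic, it is constant in $\bar B^n$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec:4}
\noindent{\it Case 1: $(q,\lambda)\neq(p,m)$.} Let $w=u+\kappa$ with $\kappa$ as in Proposition \ref{shift}, so that $K$ is strictly decreasing. Suppose that $w_a\equiv w$ for some $|a|>1$. Comparing \eqref{w eq} with \eqref{wa eq}, we get $K(w\circ\sigma_a)=K(w)$ on $S^{n-1}$. This is impossible, because $w=w_a>w\circ\sigma_a$ on $\Gamma_a$. By Proposition \ref{spheres}, $w$ and hence $u$ are constant, and the boundary condition gives $u\equiv\lambda^{\frac1{q-1}}$.

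\medskip
\noindent{\it Case 2: $(q,\lambda)=(p,m)$.} Now $u$ solves \eqref{w eq} with $K\equiv1$, and by \eqref{wa eq} so does every $u_a$. Set
\[
\mu:=\int_{S^{n-1}}u^{2p},\qquad b(u):=\int_{S^{n-1}}u^{2p}\,x\in\bR^n,
\]
and note that $|b(u)|<\mu$. We have $u_a^{2p}=J_a^n\,(u\circ\sigma_a)^{2p}$, and the substitution $x=\sigma_a(y)$ on $S^{n-1}$ has Jacobian $J_a(y)^{n-1}$. Moreover,
\[
\frac{\sigma_a(y)}{J_a(y)}=y+\Big(\frac1{J_a(y)}-1\Big)a=y+2\,\frac{1-\la a,y\ra}{|a|^2-1}\,a,\qquad y\in S^{n-1}.
\]
Therefore
\begin{align}\label{center}
b(u_a)=\int_{S^{n-1}}u^{2p}\,\frac{\sigma_a}{J_a}=b(u)+2\,\frac{\mu-\la a,b(u)\ra}{|a|^2-1}\,a.
\end{align}

If $b(u)=0$, then \eqref{center} shows that $b(u_a)\neq0$, and so $u_a\not\equiv u$, for every $|a|>1$. By Proposition \ref{spheres}, $u$ is constant. Thus $u\equiv m^m$, which is \eqref{bubble} with $\xi=0$.

If $b(u)\neq0$, write $b(u)=\beta e$ with $|e|=1$ and $0<\beta<\mu$. For $a=te$, $t>1$, \eqref{center} becomes
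\[
b(u_a)=\frac{2\mu t-\beta(1+t^2)}{t^2-1}\,e.
\]
The numerator is positive at $t=1$ and negative for large $t$, so $b(u_a)=0$ for some $t>1$. The previous paragraph, applied to the solution $u_a$, gives $u_a\equiv m^m$. Hence $u=(u_a)_a=(mJ_a)^m$, which is \eqref{bubble} with $\xi=a/|a|^2\in B^n$. \qed

\medskip
As pointed out in \cite{GW20,GL25}, uniqueness implies the sharp trace inequalities. We recall the standard argument.

\begin{cor}
Inequality \eqref{Beckner} holds for $n\geq3$ and $1<q\leq\frac n{n-2}$.
\end{cor}
\begin{proof}
For $q<p$, the trace map $H^1(B^n)\to L^{q+1}(S^{n-1})$ is compact. So the right-hand side of \eqref{Beckner} has a nonnegative minimizer under the constraint $\int_{S^{n-1}}|u|^{q+1}=1$. By elliptic regularity and Hopf's lemma, a multiple of it is a smooth positive solution of \eqref{main eq} with $\lambda=\frac1{q-1}$. Theorem \ref{main thm} shows that the minimizer is constant, and this is \eqref{Beckner}. For $q=p$, fix $u$ in \eqref{Beckner} and let $q\uparrow p$.
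\end{proof}

\end{document}
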